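\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The G-equation with measurable random drift]{Homogenization of the G-equation with measurable incompressible random drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove almost sure homogenization of the G-equation, in every dimension, for bounded divergence-free drifts with no regularity. The drift is stationary and ergodic in space, and its mean is smaller than the flame speed. For steady or time-periodic drifts the result holds at every such speed. For drifts that are almost periodic in time it holds at all but countably many speeds, and exceptional speeds do occur. When the drift is continuous, all viscosity solutions have the same limit outside a countable set of speeds. For steady drifts, Osgood's condition is the exact threshold for the absence of exceptions. We also determine which effective Hamiltonians arise from nondegenerate steady flows of mean zero.
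\end{abstract}

\section{Introduction}

This paper is concerned with the limit $\epsilon\to0$ in the problem
\begin{gather}
u^\epsilon_t+V\Big(\frac t\epsilon,\frac x\epsilon,\omega\Big)\cdot Du^\epsilon=s|Du^\epsilon|,\quad t>0,\ x\in\R^d, \label{Geqn}\\
u^\epsilon(0,x)=u_0(x),\quad x\in\R^d.\nonumber
\end{gather}
Here $d\ge2$, $s>0$ is a constant, $u_0$ is bounded and uniformly continuous, and $V$ is a random divergence-free vector field. We show that $u^\epsilon$ converges almost surely to the solution of an effective problem
\be\label{effective}
\bar u_t=\bar H(D\bar u),\qquad \bar u(0,x)=u_0(x),
\ee
even when $V$ is merely bounded and measurable.

In combustion theory (\ref{Geqn}) is known as the G-equation \cite{Pet}. It describes a thin flame that burns at the laminar speed $s$ while being carried by a fluid with velocity $V$. The Hamiltonian is not coercive where $|V|\ge s$. The existing theory overcomes this for Lipschitz fields. Kolmogorov's description of turbulence, however, predicts a H\"older exponent of about $1/3$, and for such fields even the uniqueness of solutions is in question.

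Our assumptions are as follows. A jointly measurable, measure-preserving group $\{\pi_x\}_{x\in\R^d}$ acts ergodically on a probability space $(\Omega,\mathcal F,\Pm)$, and $V(t,x,\omega)=\hat V(t,\pi_x\omega)$ for a measurable map $\hat V:\R\times\Omega\to\R^d$. For every $\omega$:
\begin{itemize}
\item[(A1)] $|V|\le M$.
\item[(A2)] $\dv_xV=0$ in the sense of distributions.
\item[(A3)] $V$ is almost periodic in time. That is, for each $\delta>0$ there is $\ell(\delta)$ such that every interval of length $\ell(\delta)$ contains a deterministic $h$ with $|V(t+h,x,\omega)-V(t,x,\omega)|\le\delta$ for all $t,x$.
\end{itemize}
We call such an $h$ a $\delta$-period. If (A3) holds with $\delta=0$, we say that $V$ is time-periodic. This includes all steady fields. The mean drift is
\[
\bar V=\lim_{T\to\infty}\frac1T\int_0^T\E[V(t,0,\omega)]\,dt .
\]

There are two natural ways to solve (\ref{Geqn}) with such a drift, and we treat both. We describe them for $\epsilon=1$; the general case is obtained by scaling. The first is Eulerian. A bounded function $u$ on $(t_0,\infty)\times\R^d$ is a \emph{weak supersolution} if $Du$ is a Radon measure and
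\be\label{weak}
u_t+\dv(Vu)\ge s|Du|
\ee
in the sense of distributions. Such a function has one-sided limits in time, and $u(t,\cdot)$ will denote the limit from the right. We say that $u$ has data $g$ if $u(t_0,\cdot)\ge g$. We will show that there is a smallest weak supersolution with data $u_0$ at time $0$, and we call it $u_-$.

The second way is the control representation. Let
\[
F(t,x)=\bigcap_{\delta>0}\bigcap_{|N|=0}\overline{\operatorname{conv}}\;V(t,B_\delta(x)\setminus N)
\]
be the Filippov regularization of $V$ \cite{Fil}. A Lipschitz curve $X$ is \emph{admissible} if $\dot X\in F(t,X)+\overline B_s$ almost everywhere. We set
\be\label{control}
u_+(t,x)=\max\{u_0(X(0)):\ X\text{ admissible on }[0,t],\ X(t)=x\}.
\ee
For Lipschitz drifts, $u_-$ and $u_+$ both equal the viscosity solution. In general, every limit of solutions with mollified drifts lies between them. Our main result is that both homogenize.

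\begin{theorem}\label{thm:main}
Assume (A1)--(A3). There is an at most countable set $\Sigma$, which is empty if $V$ is steady or time-periodic, with the following property. For each $s>|\bar V|$ outside $\Sigma$ there are convex functions $\bar H_\pm$, positively homogeneous of degree one, with
\be\label{Hbounds}
s|p|-\bar V\cdot p\le\bar H_-(p)\le\bar H_+(p)\le(M+s)|p|,
\ee
such that, with probability one, for all bounded uniformly continuous $u_0$ and all $T,R>0$,
\[
\lim_{\epsilon\to0}\ \sup_{t\in[0,T]}\ \sup_{|x|\le R}|u_\pm^\epsilon(t,x,\omega)-\bar u_\pm(t,x)|=0 .
\]
Here $\bar u_\pm$ is the viscosity solution of (\ref{effective}) with $\bar H=\bar H_\pm$. For $u^\epsilon_-$ the supremum in $x$ is the essential supremum.
\end{theorem}

One would like to have a single limit and no exceptional speeds. The next theorem shows how much of this is true. By a viscosity solution we mean a bounded function whose upper and lower semicontinuous envelopes are a subsolution and a supersolution, respectively, and equal $u_0$ at $t=0$.

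\begin{theorem}\label{thm:cont}
Assume (A1)--(A3), and let $V$ be continuous in $(t,x)$.
\begin{itemize}
\item[(i)] For all but countably many $s>|\bar V|$ we have $\bar H_-=\bar H_+$, and with probability one every family of viscosity solutions of (\ref{Geqn}) converges locally uniformly to $\bar u_-=\bar u_+$.
\item[(ii)] Suppose that $V$ is steady or time-periodic, and that it locally has a modulus of continuity $\mu$ in $x$ with $\int_0^1dr/\mu(r)=\infty$. Then (i) holds for every $s>|\bar V|$.
\item[(iii)] Let $\mu$ be any concave modulus with $\int_0^1dr/\mu(r)<\infty$, for instance $\mu(r)=r^\alpha$ with $0<\alpha<1$. There are two fields as above, with $\bar V=0$ and with modulus $C\mu$ in $x$, that behave as follows at $s=1$. The first is steady, has $\bar H_-\ne\bar H_+$, and admits two families of viscosity solutions with the same initial condition and different limits. For the second, and a suitable $u_0$, neither $u^\epsilon_-$ nor $u^\epsilon_+$ converges locally uniformly.
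\end{itemize}
\end{theorem}

For steady flows we can also say exactly what the effective Hamiltonian may be.

\begin{theorem}\label{thm:range}
Let $s=1$.
\begin{itemize}
\item[(i)] If $V$ is steady, satisfies (A1)--(A2), and has $\bar V=0$, then for some $c=c(M)>0$,
\be\label{enhance}
\bar H_-(p)\ge1+c\,\big(\E[(V\cdot p)^2]\big)^2\quad\text{for all }|p|=1 .
\ee
The exponent $2$ outside the expectation cannot be lowered.
\item[(ii)] Conversely, let $H$ be convex and positively homogeneous of degree one, with $H(p)>|p|$ for all $p\ne0$. Then $H=\bar H_-=\bar H_+$ for some smooth steady field satisfying (A1)--(A2) and $\bar V=0$.
\end{itemize}
\end{theorem}

Thus the functions in (ii) are precisely the effective Hamiltonians of steady mean-zero flows whose values are not confined to a hyperplane. In two dimensions this restriction excludes only shear flows.

Nolen and Novikov \cite{NN} proved homogenization for steady $C^1$ fields of mean zero in dimension two, under a growth condition on the stream function. Cardaliaguet and Souganidis \cite{CS} removed that condition and treated steady $C^{1,1}$ fields of small mean in all dimensions. Theorem \ref{thm:cont}(ii) contains the convergence statements of both papers for $|\bar V|<s$. Periodic fields had been studied in \cite{CNS,XY}, and rates of convergence under finite range of dependence are given in \cite{Coop}. For time-dependent random fields, homogenization was proved in \cite{BIN,ZZ} under assumptions of decorrelation in time. Time-periodic random media appear in \cite{JST} for coercive fronts. As far as we know, all earlier results for the noncoercive G-equation require Lipschitz continuity in $x$, and the time-periodic and almost periodic cases of Theorem \ref{thm:main} are new even for smooth fields. The qualitative form of (\ref{enhance}) is known for Lipschitz or smoother fields \cite{CNS,CS,Bur}. Theorem \ref{thm:range}(ii) is an analogue of a theorem of H\"aggstr\"om and Meester \cite{HM} in first-passage percolation.

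Our proof of Theorem \ref{thm:main} rests on a bound for the time needed to reach every point of a ball. Let $\Gamma^+_{t_0,t}(A)$ be the set of positions at time $t$ of admissible curves that start in $A$ at time $t_0$. If $A$ is measurable, the smallest weak supersolution with data $\one_A$ at time $t_0$ turns out to be an indicator function, and we denote its slice at time $t$ by $\Gamma^-_{t_0,t}(A)$. In statements about $\Gamma^-$ and $u_-$, a set is \emph{negligible} if it has measure zero. In statements about $\Gamma^+$ and $u_+$, only the empty set is negligible. Inclusions are understood up to negligible sets.

\begin{theorem}\label{thm:wait}
Assume (A1)--(A3) and $s>|\bar V|$. There are a constant $C_0$ and an almost surely finite random variable $\rho\ge1$ such that, for all $t_0\in\R$, all $r\ge\rho(\omega)$, and every non-negligible $A\subset B_r$,
\[
\Gamma^\pm_{t_0,t}(A)\supset B_r\quad\text{for all }t\ge t_0+C_0r .
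\]
\end{theorem}

For Lipschitz fields, estimates of this kind are due to \cite{NN,CS,BIN,Fel}. We keep the forward and backward volume growth argument of \cite{BIN,Fel}, but replace their flux estimates by compactness in $BV$. What makes this possible for rough fields is that weak supersolutions are closed under minima and maxima. To handle the time dependence, we define the travel time using the worst starting time. Almost periodicity then lets us compare any two starting times, at the cost of a small increase in $s$.

We do not treat $|\bar V|\ge s$ or general stationary dependence on time. We also do not decide whether $\Sigma$ can be nonempty for a Lipschitz field.

The paper is organized as follows. Section \ref{sec:weak} constructs $u_-$ and collects the properties of the reachable sets. Sections \ref{sec:travel} and \ref{sec:homog} derive Theorem \ref{thm:main} from Theorem \ref{thm:wait}, following the travel time approach of \cite{NN}. Theorem \ref{thm:wait} is proved in Section \ref{sec:reach}, which uses only Section \ref{sec:weak}. Theorems \ref{thm:cont} and \ref{thm:range} are proved in Sections \ref{sec:cont} and \ref{sec:H}.

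\section{Weak supersolutions and reachable sets}\label{sec:weak}

In this section $\epsilon=1$ and $\omega$ is fixed. Let $\mathcal V$ be the set of fields on $\R^{1+d}$ satisfying (A1) and (A2). With the weak-$*$ topology it is compact and metrizable. We write
\[
c_0=M+s,\qquad \nabla=(\partial_t,D),\qquad Lu=u_t+\dv(Vu).
\]
We use standard facts about $BV$ functions from \cite{AFP}. If $W$ is bounded and divergence-free on an open set, and $w$ is bounded with $Dw$ a measure, then on that set
\be\label{pairing}
|\dv(Ww)|\le\|W\|_\infty|Dw| .
\ee
Indeed, $\dv(Ww_\delta)=W\cdot Dw_\delta$ for mollifications $w_\delta$ of $w$. The measure $\dv(Ww)$ is Anzellotti's pairing \cite{Anz}.

\begin{lemma}\label{lem:compact}
A weak supersolution $u$ belongs to $BV((t_0,t_0+R)\times B_R)$ for every $R$, with a norm bounded in terms of $d,M,s,R$ and $\|u\|_\infty$. Its one-sided limits in time exist in $L^1_{\rm loc}$ and satisfy $u(t-)\le u(t+)$.

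Let $u_n$ be uniformly bounded weak supersolutions with data $g$, drifts $V_n\to V$ in $\mathcal V$, and speeds $s_n\to s>0$. Then a subsequence converges in $L^1_{\rm loc}$ to a weak supersolution with data $g$, drift $V$ and speed $s$.
\end{lemma}

\begin{lemma}\label{lem:lattice}
If two bounded functions $u,v$ satisfy (\ref{weak}) on an open set, then so do $u\wedge v$ and $u\vee v$.
\end{lemma}

\begin{lemma}\label{lem:smallest}
If a weak supersolution has constant data $\lambda$, then it is at least $\lambda$. For every bounded measurable $g$ there is a smallest weak supersolution with data $g$. It is an indicator function if $g$ is one.
\end{lemma}

\pf{Lemma \ref{lem:compact}} Test the nonnegative measure $Lu$ with $\theta(t)\psi(x)$, where $\theta$ approximates the indicator of a time interval. This bounds the mass of $Lu$ on $(t_0,t_0+R)\times B_R$. Since $s|Du|\le Lu$ and $|u_t|\le Lu+M|Du|$, the $BV$ bound follows, and with it the existence of one-sided limits. The same test functions on shrinking intervals give $u(t-)\le u(t+)$.

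A bounded function $u$ is a weak supersolution with data $g$ if and only if
\be\label{linear}
\int_{t_0}^\infty\!\!\int u\,(\phi_t+V\cdot D\phi+\dv\xi)\,dx\,dt+\int g\,\phi(t_0,x)\,dx\le0
\ee
for all $\phi$ and $\xi$ in $C^1_c([t_0,\infty)\times\R^d)$ with $|\xi|\le s\phi$. Test functions supported in $t>t_0$ express (\ref{weak}), and those concentrated near $t_0$ express $u(t_0,\cdot)\ge g$. By the $BV$ bound, a subsequence of $u_n$ converges strongly in $L^1_{\rm loc}$. We may then pass to the limit in (\ref{linear}), using $(s_n/s)\xi$ as the test field for $u_n$. \qed

\pf{Lemma \ref{lem:lattice}} As in the preceding proof, $u$ and $v$ are locally $BV$. Let $w=u-v$, with positive and negative parts $w^\pm$. The coarea formula gives $|\nabla w|=|\nabla w^+|+|\nabla w^-|$, while $\nabla w=\nabla w^+-\nabla w^-$. Equality in the triangle inequality forces $\nabla w^+=\theta\nabla w$ for a Borel function $\theta$ with values in $[0,1]$. For every rational $a$, (\ref{pairing}) gives
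\[
|Lw^+-aLw|\le(1+M)|\nabla(w^+-aw)|=(1+M)|\theta-a|\,|\nabla w| .
\]
Take densities with respect to $|\nabla w|$. At $|\nabla w|$-almost every point these inequalities hold for all rational $a$, so we may let $a$ tend to the value of $\theta$ there. Thus $Lw^+=\theta Lw$. Since $u\wedge v=u-w^+$, we obtain
\[
L(u\wedge v)=(1-\theta)Lu+\theta Lv\ge s\,|(1-\theta)Du+\theta Dv|=s|D(u\wedge v)| .
\]
The same computation applies to $u\vee v=v+w^+$. \qed

\pf{Lemma \ref{lem:smallest}} If $u$ has data $\lambda$, then $w=\lambda-u\wedge\lambda\ge0$ vanishes at $t_0$, and $Lw\le0$ by Lemma \ref{lem:lattice}. Hence $m(t)=\int we^{-|x|}\,dx$ satisfies $m'\le Mm$ and $m(t_0)=0$, so $w=0$.

Next consider the weak supersolutions with data $g$ and $|u|\le\|g\|_\infty$. This class contains a constant. By Lemma \ref{lem:compact}, it contains a minimizer $u$ of $\iint ue^{-t-|x|}$. If $v$ is any weak supersolution with data $g$, then $u\wedge v$ belongs to the class, so $u\le v$.

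If $g=\one_A$, then $0\le u\le1$. The function $(2u-1)\vee0\le u$ is a weak supersolution with the same data, so it equals $u$. Therefore $u$ takes only the values $0$ and $1$. \qed

\medskip
We turn to admissible curves. The support function of $F(t,x)$ is the limit of $\esssup_{B_\delta(x)}p\cdot V(t,\cdot)$ as $\delta\to0$. Hence a continuous curve is admissible if and only if
\be\label{admiss}
p\cdot(X(b)-X(a))\le\int_a^b\Big(s|p|+\esssup_{B_\delta(X(t))}p\cdot V(t,\cdot)\Big)\,dt
\ee
for all rational $a<b$, $p$ and $\delta>0$. It follows that uniform limits of admissible curves are admissible. The same is true of uniform limits of curves with $|\dot X_k-V_k(t,X_k)|\le s$, where $V_k$ is the mollification of $V$ in $x$ at scale $1/k$. In particular, an admissible curve passes through every point, $u_+$ is upper semicontinuous, and $\Gamma^+_{t_0,t}(A)$ is compact when $A$ is compact.

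When needed, we indicate the speed by a superscript.

\begin{lemma}\label{lem:props}
Let $(\Gamma,u)$ be $(\Gamma^-,u_-)$ or $(\Gamma^+,u_+)$.
\begin{itemize}
\item[(i)] $\Gamma_{t_0,t}(A)$ increases with $A$ and $s$, and $\Gamma_{t_1,t_2}(\Gamma_{t_0,t_1}(A))\subset\Gamma_{t_0,t_2}(A)$.
\item[(ii)] $\Gamma_{t_0,t}(\overline B_r(x))\subset\overline B_{r+c_0(t-t_0)}(x)$.
\item[(iii)] If $h$ is a $\delta$-period, then $\Gamma^s_{0,t}(A)\subset\Gamma^{s+\delta}_{h,h+t}(A)$.
\item[(iv)] Let $\{A_j\}$ be a locally finite cover of $\R^d$ by closed balls of equal radius, and let $J=\{j:y\in\Gamma_{0,t}(A_j)\}$. For each $t$, and for $y$ outside a negligible set, $J$ is nonempty and
\[
\max_{j\in J}\,\inf_{A_j}u_0\le u(t,y)\le\max_{j\in J}\,\sup_{A_j}u_0 .
\]
\end{itemize}
Moreover, up to sets of measure zero, $u_-\le u_+$, and $\Gamma^-_{t_0,t}(A)\subset\Gamma^+_{t_0,t}(A)$ for compact $A$.
\end{lemma}

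\pf{Lemma \ref{lem:props}} For $\Gamma^+$, statements (i)--(iv) follow directly from the definitions. For $\Gamma^-$ we use minimality. Statement (i) holds because a weak supersolution can be restricted to later times. For (ii), the indicator of the cone $\{(t,y):|y-x|\le r+c_0(t-t_0)\}$ satisfies $\partial_tw=c_0|Dw|$, so it is a weak supersolution by (\ref{pairing}). For (iii), apply (\ref{pairing}) to $W=V(\cdot+h,\cdot)-V$. This shows that a weak supersolution with drift $V(\cdot+h,\cdot)$ and speed $s+\delta$ is also one with drift $V$ and speed $s$.

For (iv), let $w_j$ be the smallest weak supersolution with data $\one_{A_j}$. Put $m=\inf u_0$, $a_j=\inf_{A_j}u_0$ and $b_j=\sup_{A_j}u_0$. By (ii) and Lemma \ref{lem:lattice}, $\max_jw_j$ is a weak supersolution. It has data $1$, so it equals $1$, and $J$ is nonempty. Likewise $m+\max_j(b_j-m)w_j$ is a weak supersolution with data $u_0$, so it lies above $u_-$. Finally $u_-\ge m$, and if $a_j>m$ then $(u_--m)/(a_j-m)$ has data $\one_{A_j}$, so it lies above $w_j$.

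For the last assertion, we may take $u_0$ to be Lipschitz. Let $u_k$ be given by (\ref{control}) with drift $V_k$. By Gronwall's inequality, $u_k$ is locally Lipschitz. It is nondecreasing along the flow of $V_k+a$ for every constant $a\in\overline B_s$. Therefore $\partial_tu_k+V_k\cdot Du_k\ge s|Du_k|$ almost everywhere. By Lemma \ref{lem:compact}, a subsequence converges almost everywhere to a weak supersolution with data $u_0$. By compactness of the curves, $\limsup u_k\le u_+$. Hence $u_-\le u_+$ almost everywhere. Since $u_+$ is upper semicontinuous, the inequality passes to each time slice. Applying it to the data $(1-n\dist(\cdot,A))^+$ and letting $n\to\infty$ gives the statement about sets. \qed

\section{Asymptotic behavior of the travel times}\label{sec:travel}

In this section and the next we assume Theorem \ref{thm:wait}. We fix $s>|\bar V|$ and one of the two signs, which we omit from the notation. Let $Q_x=\overline B_1(x)$, and define the travel time
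\[
\tau(x,y,\omega)=\min\{n\in\N:\ \Gamma_{k,l}(Q_x)\supset Q_y\text{ for all integers }k,l\text{ with }l\ge k+n\}.
\]
Then $\tau(x,y,\pi_z\omega)=\tau(x+z,y+z,\omega)$. By Lemma \ref{lem:props}(i), $\tau$ satisfies the triangle inequality. Lemma \ref{lem:props}(ii) and Theorem \ref{thm:wait}, applied around a point $z$, give
\be\label{taubound}
|x-y|/c_0\le\tau(x,y,\omega)\le C\big(\rho(\pi_z\omega)+|x-z|+|y-z|\big)\quad\text{for all }x,y,z.
\ee

The travel time is measurable for the completion of $\mathcal F$. For $\Gamma^-$, Lemma \ref{lem:compact} shows that the integral of the smallest weak supersolution against a nonnegative test function is lower semicontinuous on $\mathcal V$. So $|\Gamma^-_{k,l}(Q_x)\cap Q_y|$, a limit of such integrals, is a Borel function of $V$. For $\Gamma^+$, condition (\ref{admiss}) defines a measurable set of pairs $(\omega,X)$. By the measurable projection theorem, $\{\omega:y'\in\Gamma^+_{k,l}(Q_x)\}$ is an event for each $y'$. Countably many $y'$ suffice because $\Gamma^+_{k,l}(Q_x)$ is closed.

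The result of this section is a shape theorem.

\begin{lemma}\label{lem:shape}
There is a convex function $\bar q$, positively homogeneous of degree one, with $|v|/c_0\le\bar q(v)\le C|v|$, such that with probability one
\[
\lim_{R\to\infty}\frac1R\sup_{|x|,|y|\le R}|\tau(x,y,\omega)-\bar q(y-x)|=0 .
\]
\end{lemma}

We have no moment bound on $\rho$. We therefore apply the subadditive ergodic theorem along return times, a device used in percolation \cite{GM}. Uniformity in the starting point will follow, as in \cite{NN}, from the next lemma.

\begin{lemma}\label{lem:good}
Let $\eta\in(0,1)$.
\begin{itemize}
\item[(i)] If events $G_n$ increase to an event of probability one, there is $n$ with the following property. Almost surely, for all large $R$, each $x\in\overline B_R$ lies within $\eta R$ of a point $x'$ with $\pi_{x'}\omega\in G_n$.
\item[(ii)] Almost surely, for all large $R$, all $|x|\le R$, all $t_0$, and every non-negligible $A\subset B_{\eta R}(x)$,
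\[
\Gamma_{t_0,t}(A)\supset B_{\eta R}(x)\quad\text{for }t\ge t_0+2C_0\eta R .
\]
Also $\tau(x,y)+\tau(y,x)\le C\eta R$ whenever $|x|\le R$ and $|x-y|\le\eta R$.
\end{itemize}
\end{lemma}

\pf{Lemma \ref{lem:good}} Choose $n$ with $\Pm(G_n^c)<(\eta/2)^d$. After removing a null set from $G_n$, we may assume $G_n\in\mathcal F$. By the ergodic theorem, for large $R$ the set $\{x'\in B_{2R}:\pi_{x'}\omega\notin G_n\}$ has volume less than $|B_{\eta R}|$. It therefore cannot contain $B_{\eta R}(x)$, which proves (i). For (ii), take $G_n=\{\rho\le n\}$. Then apply Theorem \ref{thm:wait} to the ball $B_{2\eta R}(x')$, and (\ref{taubound}) with $z=x'$. \qed

\pf{Lemma \ref{lem:shape}} Fix $v\ne0$, and let $G=\{\rho\le n\}$ have positive probability. Let $N_1<N_2<\cdots$ be the return times to $G$ under the map $\pi_v$. The induced map $S\omega=\pi_{N_1v}\omega$ preserves $\Pm|_G$, and $\E[N_1\one_G]\le1$ by Kac's lemma. The functions $f_k=\tau(0,N_kv)$ satisfy
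\[
f_{k+j}\le f_k+f_j\circ S^k,\qquad 0\le f_1\le C(n+N_1|v|).
\]
By the theorems of Kingman and Birkhoff (see \cite{Kre}), $f_k/k$ and $N_k/k\ge1$ have finite limits almost surely on $G$. In particular $N_{k+1}/N_k\to1$. For $N_k\le r\le N_{k+1}$, (\ref{taubound}) with $z=N_kv$ gives
\[
|\tau(0,rv)-f_k|\le C\big(n+(N_{k+1}-N_k)|v|\big).
\]
So $\tau(0,rv)/r$ converges almost surely on $G$. Since $n$ is arbitrary, it converges almost surely.

For fixed $x$, (\ref{taubound}) also gives $|\tau(x,x+N_kv)-f_k|\le C(n+|x|)$ on $G$. The limit is thus almost surely invariant under each $\pi_x$, and so it is a constant $\bar q(v)$. Homogeneity is clear, and the bounds on $\bar q$ follow from (\ref{taubound}). Passing to the limit in probability in the triangle inequality gives $\bar q(v+v')\le\bar q(v)+\bar q(v')$. Hence $\bar q$ is convex and Lipschitz.

Now fix $\eta\in(0,1)$ and a finite $\eta$-net $Z$ of $\overline B_3$. Let $G_n$ be the event that $|\tau(0,mv)-m\bar q(v)|\le\eta m$ for all $v\in Z$ and all integers $m\ge n$. For a large integer $R$ and $|x|,|y|\le R$, choose $x'$ by Lemma \ref{lem:good}(i). Then choose $v\in Z$ so that $y'=x'+Rv$ lies within $\eta R$ of $y$. By the choice of $x'$,
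\[
|\tau(x',y')-\bar q(y'-x')|\le\eta R .
\]
Replacing $(x',y')$ by $(x,y)$ changes $\tau$ by at most $C\eta R$, by Lemma \ref{lem:good}(ii). It changes $\bar q$ by at most $C\eta R$ as well. Letting $\eta\to0$ along a sequence finishes the proof. \qed

\section{Homogenization}\label{sec:homog}

In this section we prove Theorem \ref{thm:main}. Let $\bar q^s$ be the function of Lemma \ref{lem:shape} at speed $s$, and set
\[
K^s=\{v:\bar q^s(v)\le1\},\qquad \bar H^s(p)=\max_{v\in K^s}(-v\cdot p).
\]
The convex bodies $K^s$ increase with $s$. By the Hopf--Lax formula, the solution of (\ref{effective}) with Hamiltonian $\bar H^s$ is
\[
\bar u^s(t,x)=\max_{v\in K^s}u_0(x-tv).
\]
The following lemma compares the reachable sets with these bodies.

\begin{lemma}\label{lem:sandwich}
Let $\delta>0$, or let $\delta=0$ if $V$ is time-periodic. With probability one, for every $\eta>0$, all large $R$, all $|x|,|y|\le R$ and all $t\ge0$, the following hold.
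\begin{itemize}
\item[(i)] If $\bar q^s(y-x)\le t-\eta R$, then $Q_y\subset\Gamma^s_{0,t}(Q_x)$.
\item[(ii)] If $\Gamma^s_{0,t}(Q_x)\cap Q_y$ is not negligible, then $\bar q^{s+\delta}(y-x)\le t+\eta R$.
\end{itemize}
\end{lemma}

\pf{Lemma \ref{lem:sandwich}} We use Lemma \ref{lem:good}(ii) with a parameter $\eta'$ much smaller than $\eta$, and write $T'=2C_0\eta'R$. That lemma also holds at speed $s+\delta$, by monotonicity.

With $n=\tau^s(x,y)$ we have $Q_y\subset\Gamma^s_{0,n}(Q_x)$. Hence $Q_y\subset\Gamma^s_{0,t}(Q_x)$ for all real $t\ge n+T'$. Together with Lemma \ref{lem:shape}, this gives (i).

For (ii), let $k$ be any integer, and choose a $\delta$-period $h\in[k+T',k+T'+\ell(\delta)]$. Then $\Gamma^{s+\delta}_{k,h}(Q_x)\supset Q_x$. By Lemma \ref{lem:props}(i) and (iii),
\[
\Gamma^{s+\delta}_{k,h+t}(Q_x)\supset\Gamma^s_{0,t}(Q_x).
\]
This set meets $Q_y$ in a non-negligible set, so $\Gamma^{s+\delta}_{k,l}(Q_x)\supset Q_y$ for all $l\ge h+t+T'$. As $k$ was arbitrary,
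\[
\tau^{s+\delta}(x,y)\le t+2T'+\ell(\delta)+1 .
\]
Lemma \ref{lem:shape} at speed $s+\delta$ completes the proof. \qed

\pf{Theorem \ref{thm:main}} Let $\varpi$ be a modulus of continuity of $u_0$. The balls $Q_z$ with $z\in\mathcal Z=d^{-1}\Z^d$ cover $\R^d$. Put
\[
J=\{z\in\mathcal Z:\ x/\epsilon\in\Gamma^s_{0,t/\epsilon}(Q_z)\}.
\]
By Lemma \ref{lem:props}(iv), for each $t$ and for $x$ outside a negligible set, $J$ is nonempty and $u^\epsilon(t,x)$ differs from $\max_{z\in J}u_0(\epsilon z)$ by at most $\varpi(\epsilon)$. By Lemma \ref{lem:props}(ii), $|x-\epsilon z|\le c_0t+\epsilon$ for $z\in J$.

Fix $T,R,\eta>0$. Apply Lemma \ref{lem:sandwich}, in a ball of radius of order $1/\epsilon$, to the pairs $z,y\in\mathcal Z$ with $x/\epsilon\in Q_y$. For small $\epsilon$, all $t\le T$, and all $|x|\le R$ outside a negligible set, we obtain
\[
\{z\in\mathcal Z:\bar q^s(x-\epsilon z)\le t-\eta\}\subset J\subset\{z\in\mathcal Z:\bar q^{s+\delta}(x-\epsilon z)\le t+\eta\}.
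\]
The second inclusion gives $u^\epsilon(t,x)\le\bar u^{s+\delta}(t+\eta,x)+\varpi(\epsilon)$. If $t\ge2\eta$, the first gives $u^\epsilon(t,x)\ge\bar u^s(t-2\eta,x)-2\varpi(\epsilon)$. If $t<2\eta$, then $|u^\epsilon(t,x)-u_0(x)|\le2\varpi(C\eta)$. The effective solutions are uniformly continuous and $\eta$ is arbitrary. So, for every $s>|\bar V|$, almost surely and locally uniformly,
\be\label{twosided}
\bar u^s-o(1)\le u^{\epsilon,s}\le\bar u^{s+\delta}+o(1)\quad\text{as }\epsilon\to0 .
\ee

If $V$ is time-periodic, we take $\delta=0$, and convergence follows. In general, let $\Sigma_0$ be the set of discontinuities of the two monotone functions $s\mapsto|K^s_\pm|$. It is at most countable. Nested convex bodies of equal volume coincide. Therefore, if $s\notin\Sigma_0$, then $K^{s'}\to K^s$ in the Hausdorff distance as $s'\to s$, and $\bar u^{s'}\to\bar u^s$ locally uniformly. Letting $\delta\to0$ along a sequence in (\ref{twosided}) proves convergence, with $\Sigma=\Sigma_0$.

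The last two inequalities in (\ref{Hbounds}) follow from $u_-\le u_+$ and $K^s\subset\overline B_{c_0}$. For the first, take $u_0(x)=p\cdot x$ in a large ball, so that $\bar u_-=p\cdot x+t\bar H_-(p)$ near the origin. By Lemma \ref{lem:average} below, $V(t/\epsilon,x/\epsilon)\to\bar V$ in $\mathcal V$. By Lemma \ref{lem:compact}, $\bar u_-$ is a weak supersolution with drift $\bar V$. This means that $\bar H_-(p)+\bar V\cdot p\ge s|p|$. \qed

\section{A Lower Bound on the Reachable Set}\label{sec:reach}

In this section we prove Theorem \ref{thm:wait}. The first lemma extends the volume bound of \cite{NN} to measurable drifts. We use the isoperimetric proof, as in \cite{BIN,Fel}.

\begin{lemma}\label{lem:volume}
Let $\one_E$ be a weak supersolution on $(0,\infty)$, with slices $E_t$.
\begin{itemize}
\item[(i)] If $|E_0\cap B_1|>0$, then $|E_t\cap B_{1+c_0t}|\ge|B_1|(st)^d$ for almost every $t>0$.
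\item[(ii)] If $|B_1\setminus E_T|>0$, then $|B_{1+c_0t}\setminus E_{T-t}|\ge|B_1|(st)^d$ for almost every $t\in(0,T)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:average}
The mean $\bar V$ exists. With probability one, for all sequences $t_n\in\R$ and $r_n\to\infty$, the fields $V(t_n+r_nt,r_nx,\omega)$ converge to $\bar V$ in $\mathcal V$.
\end{lemma}

\begin{lemma}\label{lem:unit}
If $|\bar V|<s$, there are a constant $C_0$ and a closed neighborhood $\mathcal U$ of $\bar V$ in $\mathcal V$ such that $\Gamma^-_{0,C_0}(A)\supset B_1$ for every drift in $\mathcal U$ and every $A\subset B_1$ of positive measure.
\end{lemma}

\pf{Lemma \ref{lem:volume}} By Lemma \ref{lem:lattice}, we may intersect $E$ with the cone $\{|x|\le1+c_0t\}$. The slices are then bounded. Put $m(t)=|E_t|$ and integrate (\ref{weak}) in $x$. The drift term disappears, and the isoperimetric inequality gives
\[
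m'\ge s\operatorname{Per}(E_t)\ge s\,d\,|B_1|^{1/d}m^{1-1/d}
\]
in the sense of distributions. Thus $m$ is nondecreasing and positive, and $(m^{1/d})'\ge s|B_1|^{1/d}$ almost everywhere. This proves (i).

For (ii), the function $1-\one_E(T-t,x)$ satisfies (\ref{weak}) for $0<t<T$, with drift $-V(T-t,x)$. Its initial value is at least $1-\one_{E_T}$, because $u(T-)\le u(T+)$ for $u=\one_E$. The proof of (i) applies to it. \qed

\pf{Lemma \ref{lem:average}} Let $W_N(a,x)=N^{-1}\int_a^{a+N}V(t,x)\,dt$. Choosing a $\delta$-period in $[a,a+\ell(\delta)]$, we see that
\[
|W_N(a,x)-W_N(0,x)|\le\kappa_N:=\inf_{\delta>0}\big(\delta+2M\ell(\delta)/N\big),
\]
and $\kappa_N\to0$. Consequently the average of $V(\cdot,x)$ over any interval $I$ differs from $W_N(0,x)$ by at most $\kappa_N+2MN/|I|$. Taking expectations shows that $\bar V$ exists and that $|\E W_N(0,0)-\bar V|\le\kappa_N$.

By the ergodic theorem, almost surely, for every $N\in\N$ and every box $Q$, the average of $W_N(0,\cdot)$ over $rQ$ tends to $\E W_N(0,0)$ as $r\to\infty$. Let $n\to\infty$ and then $N\to\infty$. We find that the average of $V(t_n+r_nt,r_nx)$ over any fixed space-time box tends to $\bar V$. For bounded fields this implies weak-$*$ convergence. \qed

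\pf{Lemma \ref{lem:unit}} Choose $C_0$ with $(s-|\bar V|)(C_0-3)>2+3c_0$, and put
\[
P=(1,2)\times B_{1+2c_0},\qquad P'=(C_0-1,C_0)\times B_{1+c_0}.
\]
If the lemma fails, there are drifts $V_n\to\bar V$ and corresponding weak supersolutions $\one_{E^n}$ with $|E^n_0\cap B_1|>0$ and $|B_1\setminus E^n_{C_0}|>0$. By Lemma \ref{lem:volume}, both $|E^n\cap P|$ and $|P'\setminus E^n|$ are at least $|B_1|s^d/(d+1)$. By Lemma \ref{lem:compact}, a subsequence converges in $L^1_{\rm loc}$ to a weak supersolution $\one_E$ with constant drift $\bar V$. Thus $|E\cap P|>0$ and $|P'\setminus E|>0$.

Since the drift is now constant, mollifications of $\one_E$ are classical supersolutions. They are nondecreasing along every line with velocity in $\overline B_s(\bar V)\supset\overline B_{s-|\bar V|}$. At a density point $(t_*,x_*)\in P$ of $E$ they tend to $1$. Hence $E$ contains almost all of the cone
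\[
\{|x-x_*|<(s-|\bar V|)(t-t_*)\}.
\]
This cone contains $P'$ by the choice of $C_0$, which is a contradiction. \qed

\pf{Theorem \ref{thm:wait}} Let $\rho(\omega)$ be the least integer $n\ge1$ such that $V(t_0+rt,rx,\omega)$ belongs to $\mathcal U$ for all $t_0\in\R$ and all $r\ge n$. It is almost surely finite by Lemma \ref{lem:average}. It is measurable because $\mathcal U$ is closed, so that rational $t_0$ and $r$ suffice.

Given $r\ge\rho$ and $t\ge t_0+C_0r$, rescale space and time by $r'=(t-t_0)/C_0\ge r$. Lemma \ref{lem:unit} gives $\Gamma^-_{t_0,t}(A)\supset B_{r'}\supset B_r$.

For $\Gamma^+$, pick $x\in A$. For small $\delta$, the closed set $\Gamma^+_{t_0,t}(\overline B_\delta(x))$ contains almost every point of $B_r$, by Lemma \ref{lem:props} and the case just proved. So it contains all of $B_r$. Letting $\delta\to0$ and using compactness of admissible curves, we obtain $\Gamma^+_{t_0,t}(\{x\})\supset B_r$. \qed

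\section{Continuous drifts and exceptional speeds}\label{sec:cont}

In this section $V$ is continuous, so that $F=\{V\}$, and we prove Theorem \ref{thm:cont}. Let $\tilde u^s=\sup_{s'<s}u_+^{s'}$.

\begin{lemma}\label{lem:visc}
The functions $u_+^s$ and $\tilde u^s$ are viscosity solutions, $\tilde u^s$ is lower semicontinuous, and $\tilde u^s=u_-^s$ almost everywhere. Every viscosity solution $u$ at speed $s$ satisfies $u_+^{s'}\le u\le u_+^{s''}$ whenever $s'<s<s''$.
\end{lemma}

\pf{Lemma \ref{lem:visc}} Choose smooth fields $W_k$, not necessarily divergence-free, with $|W_k-V|\le\delta_k=4^{-k}$. For large $k$, let $v_k^\pm$ be given by (\ref{control}) with drift $W_k$ and speed $s\pm2\delta_k$. These are continuous viscosity solutions of the corresponding equations, for which the comparison principle holds \cite{Bar}. Comparing the sets of admissible curves, we see that $v_k^+$ decreases to $u_+^s$ and $v_k^-$ increases to $\tilde u^s$. By the stability of viscosity solutions, both limits are viscosity solutions. Any viscosity solution $u$ is a subsolution of the equation for $v_k^+$ and a supersolution of the equation for $v_k^-$. So $v_k^-\le u\le v_k^+$, which gives the last statement.

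By Lemma \ref{lem:compact}, $\sup_{s'<s}u_-^{s'}$ is a weak supersolution at speed $s$. Since $u_-^{s'}\le u_+^{s'}$, we get $u_-^s\le\tilde u^s$.

For the reverse inequality, fix $s'<s$ and let $u=u_-^s$. Put $u_\delta=u*\zeta_\delta$, where the mollifier $\zeta_\delta$ is supported in $\{-\delta<t<0,\ |x|<\delta\}$. Let $z=(t,x)$ range over a compact set. For small $\delta$, we have $|V-V(z)|\le s-s'$ within distance $2\delta$ of $z$. By (\ref{pairing}), at the point $z$,
\begin{align*}
\partial_tu_\delta+V(z)\cdot Du_\delta&=(Lu)*\zeta_\delta-\dv\big((V-V(z))u\big)*\zeta_\delta\\
&\ge s'\,|Du|*\zeta_\delta\ \ge\ s'|Du_\delta| .
\end{align*}
So $u_\delta$ is nondecreasing along curves in that compact set which are admissible at speed $s'$. Also $u_\delta(0,\cdot)\to u_0$ uniformly, by Lemma \ref{lem:props}(ii) and (iv) applied with small balls. Letting $\delta\to0$ gives $u\ge u_+^{s'}$ almost everywhere. \qed

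\pf{Theorem \ref{thm:cont}(i) and (ii)} Let $s\notin\Sigma_0$. By Lemma \ref{lem:visc}, every viscosity solution lies between $u_+^{\epsilon,s'}$ and $u_+^{\epsilon,s''}$, and so does $u_-^{\epsilon,s}$ almost everywhere. Apply (\ref{twosided}) at the speeds $s'$ and $s''$. Then let $s',s''\to s$ and $\delta\to0$ along sequences. This proves (i).

Under the hypothesis of (ii), consider a curve with $\dot X=V(t,X)+\alpha$ and $|\alpha|\le s$. Let $Y$ solve $\dot Y=V(t,Y)+(s'/s)\alpha$ with the same final point. By Osgood's lemma, $Y-X\to0$ as $s'\to s$, uniformly in $\alpha$ and locally uniformly in $s$. Therefore $u^s_+(t,x)$ is continuous in $s$. By Lemma \ref{lem:visc}, the viscosity solution is unique and equals $u_+=u_-$. Theorem \ref{thm:main} now gives (ii). \qed

\medskip
The examples for (iii) consist of a fast jet interrupted by barriers. A curve can cross a barrier only by using its full control at a point where the associated differential equation has no uniqueness. A similar mechanism produces the causal bubbles of \cite{CG} for continuous Lorentzian metrics.

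\pf{Theorem \ref{thm:cont}(iii)} We work in $d=2$. In higher dimensions the same fields work, with the remaining coordinates ignored. The fields will be $\Z^2$-periodic in space, and a uniform random shift makes them stationary and ergodic.

Let $\tilde\mu(r)=\int\mu(r\sigma)\chi(\sigma)\,d\sigma$, where $\chi$ is a smooth probability density supported in $(1/2,1)$. Then $\mu/2\le\tilde\mu\le\mu$, and $|\tilde\mu^{(j)}(r)|\le C\mu(r)r^{-j}$ for $j=1,2$. Choose $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=0$ and $\phi'(0)=1$. With $a=a(x_1)=|\sin\pi x_1|/8$, set
\[
\Psi(x)=\tilde\mu(a)\,a\,\phi(x_2/a)\quad\text{for }|x_2|\le1/2 .
\]
Extend $\Psi$ by zero to the lines $x_1\in\Z$, and periodically in $x_2$. The field $U=(\partial_2\Psi,-\partial_1\Psi)$ vanishes on these lines and wherever $\dist(x_2,\Z)\ge1/8$. It satisfies $|U|\le C\mu(a)$ and $|DU|\le C\mu(a)/a$. For two points at distance $r$, use the first bound if one of them is within $2r$ of the lines, and the second bound otherwise. Since $\mu$ is concave, this shows that $U$ has modulus $C\mu$.

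Let $b$ be smooth and $1$-periodic with mean zero, with $|b|\le2$ and $b=-1$ on $[-1/4,1/4]$. For a continuous function $f$ with $|f|\le1/2$, define
\[
V(t,x)=(1+f(t))\,b(x_2)\,e_1+\Lambda U(x),\qquad \Lambda=100\int_0^1\frac{dx_1}{\tilde\mu(a(x_1))}.
\]
The constant $\Lambda$ is finite by the hypothesis on $\mu$. We claim that for $s\le1$, on any time interval of length $T$:
\begin{itemize}
\item[(a)] If $s<1+f$ throughout, then $X_1$ increases by at most $8T+2$ along every admissible curve.
\item[(b)] If $s\ge1+f$ throughout, then from every point of the axis $x_2=0$ there is an admissible curve on that axis along which $X_1$ increases by at least $100T-1$.
\end{itemize}

For (a), let $t_k$ be the first time at which $X_1$ reaches an integer $k$ larger than its starting value. If $\dist(X_2(t_k),\Z)\le1/4$, then $V_1=-(1+f)<-s$ at that point. So $X_1$ is strictly decreasing near $t_k$, which is impossible. Hence $\dist(X_2(t_k),\Z)>1/4$. For the next $1/8$ units of time the curve stays where $U=0$, and there $|\dot X_2|\le1$ and $|\dot X_1|\le4$. Thus $t_{k+1}\ge t_k+1/8$, which gives (a).

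For (b), use the control $(1+f)e_1$. On the axis the equation becomes $\dot X_1=\Lambda\tilde\mu(a(X_1))$. It has a strictly increasing solution that crosses each period in time $1/100$.

Take $u_0=-x_1$ in a large ball. Near the origin, $u^\epsilon_++x_1$ is then the largest rescaled increase of $X_1$ among admissible curves ending at the given point. For $f=0$ and $s=1$, (b) gives $\bar H_+(-e_1)\ge100$. Applying (a) at all speeds below $1$, together with Lemma \ref{lem:visc}, gives $\bar H_-(-e_1)\le8$. The viscosity solutions $u_+^\epsilon$ and $\tilde u^\epsilon$ therefore have different limits. This is the first example.

For the second, fix a small $\beta>0$. Let $T_1=1$ and $T_{k+1}=2^k(T_k+2)/\beta$. Let $f_k:\R\to[0,1]$ be continuous and $T_{k+1}$-periodic, equal to $1$ on $[0,T_k]$ and to $0$ on $[T_k+1,T_{k+1}-1]$. The function
\[
f=\sum_{k\ge1}(-4)^{-k}f_k
\]
is almost periodic. For $j<k$, at most $3T_k/T_{j+1}$ of the intervals supporting $f_j$ meet $[0,T_k]$, and each has length $T_j+2$. So $f=\frac45(-4)^{-k}$ on $[0,T_k]$, outside at most $3\beta T_k$ intervals of total length at most $3\beta T_k$. On these intervals $X_1$ changes at a rate of at most $M+1$, and a curve on the axis can stay on it. Note that $M$ does not depend on $\beta$.

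Take $\beta$ small and $k$ large. For even $k$, (a) shows that no curve admissible at speed $1$ advances by more than $9T_k$ during $[0,T_k]$. For odd $k$, (b) provides a curve, admissible at a speed less than $1$, that advances by at least $90T_k$. Now let $\epsilon=1/T_k$. For even $k$, we have $u^\epsilon_\pm+x_1\le9$ on $[0,1]\times B_1$. For odd $k$, spatial periodicity and the lower semicontinuity of $\tilde u$ give $u^\epsilon_\pm+x_1>89$ on a subset of $[0,1]\times B_1$ of positive measure. Hence neither family converges locally uniformly. \qed

\section{The effective Hamiltonian of a steady flow}\label{sec:H}

In this section $s=1$, and we prove Theorem \ref{thm:range}. For the lower bound we test the equation against a divergence-free flux, with a density that favors the places where the flow helps the front. Burago \cite{Bur} uses this idea for Lipschitz flows. Our flux has the simple form $q-V$ with $q$ constant, so no derivative of $V$ is needed.

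\pf{Theorem \ref{thm:range}(i)} Fix a unit vector $p$. For $|v|\le M$, write $v_1=v\cdot p$, and set
\[
\beta=\frac1{2(1+M)^2},\qquad \gamma=\frac\beta2\,\E[(V\cdot p)^2]\le\frac14,\qquad g(v)=1+v_1+\beta v_1^2-\gamma .
\]
Then $\E[g(V)]=1+\gamma$, and
\[
1-g(v)(1-v_1)\ge\tfrac12v_1^2-\gamma v_1+\gamma\ge\tfrac12\gamma .
\]
Let $\theta=c_1\gamma$, where $c_1=c_1(M)>0$ is small. Put $q=(1-\theta)p$ and $m(v)=1-\theta g(v)$. Using $|p+y|\le1+p\cdot y+|y|^2/2$, we obtain
\be\label{flux}
|q+(m(v)-1)v|\le1-\theta-\theta g(v)v_1+C(M)\theta^2\le m(v).
\ee

Take $u_0=p\cdot x$ in a large ball, and write $V^\epsilon(x)=V(x/\epsilon)$. Let $w^\epsilon(x)=\int u_-^\epsilon(t,x)\zeta(t)\,dt$, where $\zeta$ is a smooth probability density supported in $(0,1)$. By Theorem \ref{thm:main}, uniformly in $B_1$,
\[
w^\epsilon\to p\cdot x+\text{const},\qquad -\int u_-^\epsilon\,\zeta'\,dt\to\bar H_-(p).
\]
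Fix $\lambda>\bar H_-(p)$. Averaging (\ref{weak}) in time gives, for small $\epsilon$,
\be\label{steady}
|Dw^\epsilon|-\dv(V^\epsilon w^\epsilon)\le\lambda\,dx\quad\text{in }B_1 .
\ee

Let $P$ be the density of the absolutely continuous part of $Dw^\epsilon$. Applying (\ref{pairing}) to $w^\epsilon-y\cdot x$ for all $y\in\Q^d$, we see that the absolutely continuous part of $\dv(V^\epsilon w^\epsilon)$ has density $V^\epsilon\cdot P$. Now consider the measure $\dv((q-V^\epsilon)w^\epsilon)$. Its singular part is nonpositive, by (\ref{steady}) and $|q|\le1$. By (\ref{flux}) and (\ref{steady}), its density satisfies
\[
(q-V^\epsilon)\cdot P\le m(V^\epsilon)\big(|P|-V^\epsilon\cdot P\big)\le\lambda\,m(V^\epsilon).
\]
Thus $\dv((q-V^\epsilon)w^\epsilon)\le\lambda\,m(V^\epsilon)$ in $B_1$. Letting $\epsilon\to0$ and using the ergodic theorem, we get $1-\theta\le\lambda(1-\theta-\theta\gamma)$. Hence $\lambda\ge1+\theta\gamma=1+c_1\gamma^2$, which proves (\ref{enhance}).

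To see that the exponent is optimal, take a random shift of $V=\cos(x_2)e_1$, and take $p=p_1e_1+p_2e_2$ with $p_1$ small. The function $w=p\cdot x+(p_1/p_2)\sin x_2$ satisfies
\[
|Dw|^2=(1+p_1\cos x_2)^2+(p_1^4/p_2^2)\cos^2x_2 .
\]
So $|Dw|-V\cdot Dw\le1+Cp_1^4$. By comparison, $\bar H(p)\le1+Cp_1^4$, while $\E[(V\cdot p)^2]=p_1^2/2$. \qed

\medskip
For the converse we place long thin jets sparsely at all scales, in the spirit of \cite{HM}.

\pf{Theorem \ref{thm:range}(ii)} Let $K$ be the convex body with support function $h_K(p)=H(-p)$. Choose $\kappa,N>0$ with $\overline B_{1+\kappa}\subset K\subset B_N$. Let $(v_k)_{k\ge1}$ take each value in a countable dense subset of $\partial K$ infinitely often. Put $n_k=v_k/|v_k|$, and let $S_k$ be the segment from $0$ to $2^kn_k$.

We first build one jet. Choose a radial $g\in C_c^\infty(\R^{d-1})$ with $g(0)=1$, $-\kappa/N\le g\le1$ and $\int g=0$. The field $\Phi(y)=y\int_0^1g(\sigma y)\sigma^{d-2}\,d\sigma$ is smooth and compactly supported, and $\dv\Phi=g$. Let $\chi_k:\R\to[0,1]$ be smooth, equal to $1$ on $[0,2^k]$ and supported in $[-1,2^k+1]$, with derivatives bounded uniformly in $k$. Writing $x=\xi n_k+y$ with $y\perp n_k$, define
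\[
J_k(x)=(|v_k|-1)\big(\chi_k(\xi)g(y)n_k-\chi_k'(\xi)\Phi(y)\big).
\]
This is the divergence of the bounded skew-symmetric matrix $(|v_k|-1)\chi_k\,(n_k\otimes\Phi-\Phi\otimes n_k)$. It is supported within a fixed distance $D_0$ of $S_k$. On $S_k$ it equals $v_k-n_k$, so the control $n_k$ produces the velocity $v_k$ there.

Choose $D>D_0$ and a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi=1$ near $[0,D_0]$, $\psi=0$ on $[D,\infty)$, and $|r\psi'(r)|\le\kappa$. For $p\in\R^d$, set
\[
w_k(x)=-(p\cdot y)\,\psi(\dist(x,S_k)),\qquad P=p+Dw_k .
\]
We claim that
\be\label{corrector}
|P|+J_k\cdot P\le h_K(p)\quad\text{everywhere.}
\ee
On the support of $J_k$ we have $P=(p\cdot n_k)n_k$. There the left side is at most $v_k\cdot p$ if $p\cdot n_k\ge0$, and at most $(1+\kappa)|p|$ otherwise. Elsewhere $J_k=0$, and $|P|\le(1+\kappa)|p|$ because $|y|\le\dist(x,S_k)$. This proves (\ref{corrector}).

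Let $T_k$ be the closed $D$-neighborhood of $S_k$. Take a Poisson process of points $(x,k)$, where points of type $k$ have intensity $2^{-dk}dx$. Keep $(x,k)$ if $x+T_k$ is disjoint from $x'+T_j$ for all other points $(x',j)$ with $j\ge k$. The difference set $T_k-T_j$ has volume at most $C2^{j+k}$, and
\[
\sum_{j\ge k}C2^{j+k-dj}\le2C .
\]
So each point is kept with probability at least $e^{-2C}$. The kept tubes are disjoint and locally finite.

Let $V$ be the sum of $J_k(\cdot-x)$ over the kept points. This field is smooth, bounded and divergence-free. It is stationary and ergodic, being a translation-covariant function of a Poisson process. It has mean zero, being the divergence of a bounded stationary field. By Theorem \ref{thm:cont}(ii), $\bar H_-=\bar H_+$. It remains to show that the body $K^1$ of Section \ref{sec:homog} equals $K$.

Let $w$ be the sum of $w_k(\cdot-x)$ over the kept points, which is bounded. By (\ref{corrector}), $p\cdot X+w(X)$ increases at a rate of at most $h_K(p)$ along admissible curves. Hence $p\cdot v\le h_K(p)\,\bar q(v)$ for all $v$ and $p$, and so $K^1\subset K$.

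For the other inclusion, let $Z_k$ be the number of kept points of type $k$ in $B_{2^k}$. Then $\E Z_k\ge|B_1|e^{-2C}$ and $\E Z_k^2\le|B_1|+|B_1|^2$. So $\Pm(Z_k\ge1)$ is bounded below uniformly in $k$. Fix a value $v$ of the sequence $(v_k)$. With positive probability, $Z_k\ge1$ for infinitely many $k$ with $v_k=v$. For each such $k$, an admissible curve in $B_{2^{k+1}}$ has displacement $2^kv/|v|$ in time $2^k/|v|$. Lemma \ref{lem:sandwich}(ii), with $\delta=0$, gives $\bar q(v)\le1$. These $v$ are dense in $\partial K$, and $K^1$ is closed and convex. Therefore $K\subset K^1$. \qed

\end{document}
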